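\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cR}{\check{R}}
\newcommand{\vac}{\varnothing}

\begin{document}
\title{On the classification of rational K-matrices\\ for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the rational solutions of the boundary Yang--Baxter equation for the Maulik--Okounkov R-matrix of an arbitrary quiver. The solutions are assumed to be invertible, to conserve the number of magnons and to have a pseudo-vacuum. The boundary space may be infinite dimensional, and nothing is assumed about the classical limit. The irreducible solutions are in bijection with pairs consisting of an involution $\tau$ of the quiver, compatible with its masses, and arbitrary rational functions $k_i$ with $k_i(x)k_{\tau i}(-x)=1$. All of them are constructed explicitly, and the residual symmetry of the quasi-classical ones is shown to come from a symmetric pair. For the instanton R-matrix with generic parameters, exactly four solutions have a one dimensional boundary space: the three which Litvinov and Vilkoviskiy conjectured to be the only ones, and a new one.
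\end{abstract}

\noindent{\it Keywords\/}: rational K-matrix, boundary Yang--Baxter equation, quiver variety, classification

\section{Introduction}

An integrable boundary for a model with a given R-matrix is a solution $K(u)$ of the boundary Yang--Baxter equation (bYBE) \cite{Skl}. For the rational R-matrices of a simple Lie algebra, Gombor \cite{Gom} showed that a K-matrix which is invertible at $u=\infty$ breaks the symmetry to the fixed subalgebra of an involution. He also showed that, without boundary degrees of freedom, the limit determines the solution up to normalization and at most one parameter. A full classification has to say in addition which solutions exist and what labels them when the boundary has states of its own. It should also include solutions without an invertible limit.

Simple Lie algebras account for only a small part of the known rational R-matrices. Maulik and Okounkov \cite{MO} attached one to every quiver. Dynkin quivers give the Yangians of type ADE, affine quivers give affine Yangians, and the remaining quivers give Yangians of much larger Lie algebras. The quiver with one loop gives the instanton R-matrix, which is the reflection operator of Liouville theory.

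In finite type there is a large theory of K-matrices. It includes the highest weight theory of twisted Yangians \cite{MR,GRW}, the geometric K-matrices of Li and Nakajima \cite{Li,Nak}, and universal constructions (see \cite{UK}, and \cite{AV} for the trigonometric case). Much less is known for other quivers. Hall algebra modules for quivers with involution were introduced by Young \cite{You} and related to a reflection equation by DeHority and Latyntsev \cite{DL}. For the instanton R-matrix, Litvinov and Vilkoviskiy \cite{LV} obtained three K-matrices from the W-algebras of types B, C and D, following the trigonometric work \cite{FJMV}. On the basis of low level computations they conjectured that no other solution preserves the grading.

In this paper we classify, for every quiver, the K-matrices which conserve the number of magnons and have a pseudo-vacuum. Such a K-matrix, if irreducible, is determined by an involution of the quiver and by the reflection amplitudes of single magnons. These amplitudes can be any rational functions satisfying unitarity (Theorem \ref{thm:main}). The result includes solutions which are not quasi-classical. For the quasi-classical ones we extend the symmetric pair theorem of \cite{Gom} (Theorem \ref{thm:sym}). We then settle the conjecture of \cite{LV}: the list misses exactly one solution (Theorem \ref{thm:four}).

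Our tools are the weight functions of Aganagic and Okounkov \cite{AO} and their shuffle formula \cite{Bot}. As in the work of Tarasov and Varchenko \cite{TV}, an R-matrix is the transition matrix between two bases of a space of functions. We obtain K-matrices in the same way, from a signed shuffle product of the kind used in \cite{You}. The spaces of functions are controlled by zonotopal algebra \cite{HR}, whose relevance to symmetric quivers is known from \cite{RRT}. The main point is the converse: the bYBE forces every K-matrix to have weight functions.

Section 2 fixes the notations and collects the properties of the R-matrices. Section 3 contains the classification for general boundary spaces. Section 4 treats one dimensional boundary spaces for the instanton R-matrix.

\section{Notations}

\subsection{R- and K-matrices}

Let $Q$ be a finite quiver, possibly with loops and multiple edges. Its vertices $i\in I$ are called colours. Every arrow $h$ of the doubled quiver has a mass $m_h\in\C$, and opposite arrows have opposite masses. We specialize the equivariant parameters so that $h$ has weight $1+m_h$ and the framing arrows have weight $1$. Thus $\hbar=2$. We assume throughout that
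\begin{equation}\label{eq:nonres}
\sum_{h\in c}(1+m_h)\notin\{0,-2\}\qquad\text{for every non-empty closed path }c.
\end{equation}
This holds for very general masses, and also whenever all $|\mathrm{Re}\,m_h|<1$. Put
\[
a_{ij}(x)=\prod_{h:j\to i}(x+1+m_h),\qquad n_{ij}=n_{ji}=\delta_{ij}+\deg a_{ij}.
\]

Let $N(\mathsf v,e_i)$ be the Nakajima variety with dimension vector $\mathsf v$ and a one dimensional framing at $i$. Let $F_i$ be the sum over $\mathsf v$ of the specialized equivariant cohomologies of these varieties, and let $F=\bigoplus_iF_i$. This space is graded by the number of magnons $\sum_j\mathsf v_j$. The part of degree $n$ of a graded space $U$ is written $U[n]$. The spaces $F_i[0]$ and $F_i[1]$ are spanned by single vectors $\vac_i$ and $\square_i$.

The R-matrix of \cite[Chapter 4]{MO} acts on each $(F_i\otimes F_j)[n]$ as an invertible rational function of $u$. It is symmetric with respect to the product of the (sign twisted) Poincar\'e pairings, and
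\[
R(u)=1+u^{-1}\mathbf r+\mathcal O(u^{-2}),\qquad \mathbf r_{21}=\mathbf r_{12}.
\]
The matrix elements of $\mathbf r$ in the second factor span a Lie algebra $\mathfrak g\subset\mathrm{End}(F)$, the image of the Maulik--Okounkov Lie algebra. We write $\cR(u)=R(u)P$, where $P$ is the flip.

\begin{defn}
A \emph{boundary space} is a graded space $M=\bigoplus_{n\geq0}M[n]$ with finite dimensional parts and with $M[0]=\C\Omega$. A \emph{K-matrix} is a degree preserving operator $K(u)$ on $F\otimes M$, rational and generically invertible in each degree, which maps $F_i\otimes M$ to $F_{\tau i}\otimes M$ for some permutation $\tau$ of $I$ and satisfies
\begin{equation}\label{eq:bYBE}
R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v)
\end{equation}
on $F\otimes F\otimes M$. A graded subspace $M'\subset M$ is \emph{invariant} if $K(u)$ preserves $F\otimes M'$. The K-matrix is \emph{irreducible} if $0$ and $M$ are the only invariant subspaces.
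\end{defn}

An equivalent form of \eqref{eq:bYBE} is
\begin{equation}\label{eq:braid}
\cR(u-v)K_2(u)\cR(u+v)K_2(v)=K_2(v)\cR(u+v)K_2(u)\cR(u-v).
\end{equation}
On each $F_i\otimes M$ we may multiply $K$ by a scalar function, so we always normalize it by $K(u)(\vac_i\otimes\Omega)=\vac_{\tau i}\otimes\Omega$. Two K-matrices are equivalent if they differ by a graded isomorphism of the boundary spaces. As in \cite{Gom}, $K$ is \emph{quasi-classical} if $K(\infty)$ exists and is invertible.

\begin{defn}
Let $d_i(u)$ be the coefficient of $\square_{\tau i}\otimes\Omega$ in $K(u)(\square_i\otimes\Omega)$. The \emph{amplitudes} of $K$ are
\begin{equation}\label{eq:amp}
k_i(x)=d_i(x+1)\quad(\tau i\neq i),\qquad k_i(x)=\frac{x\,d_i(x+1)+1}{x+1}\quad(\tau i=i).
\end{equation}
A \emph{reflection} of $Q$ is a permutation $\tau$ of $I$ with $\tau^2=1$ and $a_{ij}=a_{\tau j,\tau i}$ for all $i,j$.
\end{defn}

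For zero masses, the reflections are the automorphisms of order at most two of the underlying graph.

\subsection{Weight functions}

We use two kinds of particles, \emph{magnons} and \emph{sites}. Each has a position and a colour. For particles $p=(x,i)$ and $p'=(x',j)$ put $s=x-x'$ and
\[
\zeta(p,p')=\begin{cases}(s-2)^{\delta_{ij}}\,a_{ij}(s)\,s^{-n_{ij}}&\text{for two magnons,}\\ 1+\delta_{ij}/s&\text{for a magnon and a site, in either order,}\\ 1&\text{for two sites.}\end{cases}
\]
This is a polynomial in $1/s$ with constant term $1$. For sets of particles, $\zeta(A,B)$ is the product over $A\times B$.

A \emph{function of degree $n$} is a symmetric function of $n$ magnons $p_a=(x_a,i_a)$ which is rational in the positions for each choice of colours. If $f$ and $g$ are attached to sets of sites $\mathbf q$ and $\mathbf q'$, their shuffle product is
\[
(f*g)(S)=\sum_{S=A\sqcup B}f(A)\,g(B)\,\zeta(A\cup\mathbf q,B\cup\mathbf q').
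\]
It is attached to $\mathbf q\cup\mathbf q'$, and $*$ is associative.

Let $G$ be the gauge group and $\mu$ the moment map on $T^*\mathrm{Rep}(\mathsf v,e_i)$. Let $\widetilde N\supset N$ be the quotient by $G$ of the whole stable locus. The nonabelian stable envelope sends a class $f$ on $N$ to an equivariant class $\psi(f)$ on $T^*\mathrm{Rep}(\mathsf v,e_i)$, which is a symmetric polynomial in the Chern roots $x_a$. The \emph{weight function} of $f$ is $\psi(f)$ divided by the product of the non-zero $G$-weights of $\mathrm{Rep}(\mathsf v,e_i)$. We write $f_u$ for this function evaluated at the positions $x_a-u$ and attached to the site $(u,i)$.

We use the following results of \cite{AO,Bot}; for general flavour tori see \cite{BD} and \cite[Theorem 4.22]{COZZ}.
\begin{itemize}
\item[(W1)] The class $\psi(f)$ is supported on $\mu^{-1}(0)$, and its restriction to $\widetilde N$ is the push-forward of $f$.
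\item[(W2)] The map $\psi$ turns stable envelopes into shuffle products. Hence, for the polarization given by the orientation of $Q$ and the appropriate order of the two chambers,
\begin{equation}\label{eq:W}
\cR(u-v)(f\otimes g)=\sum g'\otimes f'\quad\Longrightarrow\quad f_u*g_v=\sum g'_v*f'_u.
\end{equation}
\end{itemize}

\begin{lem}
The pairing on $F$ is non-degenerate, and $f\in F_i$ is determined by its weight function.
\end{lem}
\begin{proof}
The $G$-invariant functions on $T^*\mathrm{Rep}(\mathsf v,e_i)$ are generated by traces of closed paths and by paths from the framing to itself. By \eqref{eq:nonres} these have non-zero weights. So the fixed loci of our equivariant parameter in $\widetilde N$ and $N$ lie over the origin of the affine quotient, and they are compact. By localization, integration over both varieties is defined and the pairing on $N$ is non-degenerate.

If $\psi(f)=0$, then (W1) gives $\int_Nfc=\int_{\widetilde N}\psi(f)c=0$ for every tautological class $c$. These classes span the cohomology \cite{MN}, so $f=0$.
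\end{proof}

From now on we identify $f$ with its weight function.

Let $X$ be a finite list of affine linear forms in $x_1,\dots,x_n$, with repetitions allowed. A sublist is \emph{spanning} if its linear parts have rank $n$. Let $\cP(X)$ be the span of the fractions $1/\prod_{\ell\in Z}\ell$ with $Z\subset X$ spanning. For a spanning list of real homogeneous forms, the space of numerators $P(X)=\cP(X)\prod_{\ell\in X}\ell$ has the following properties \cite[Section 3]{HR}.
\begin{itemize}
\item[(Z1)] Its dimension is the number of bases in $X$.
\item[(Z2)] A polynomial lies in $P(X)$ if and only if, for each line which is an intersection of hyperplanes of $X$, its degree in the direction of that line is less than the number of forms not vanishing on the line.
\item[(Z3)] $P(X)$ is a complement in $\C[x]$ to the ideal generated by the products over those sublists which meet every basis.
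\end{itemize}

For given colours $i_1,\dots,i_n$, let $Y_i$ be the list which contains $x_a-x_b$ with multiplicity $n_{i_ai_b}$ for $a<b$, and $x_a$ once if $i_a=i$. These forms are the edges of a graph on $\{0,1,\dots,n\}$, where $x_0=0$. Let $V_i$ be the space of functions which lie in $\cP(Y_i)$ for each choice of colours, and let $V=\bigoplus_iV_i$.

\begin{lem}
We have $F_i\subset V_i$, with equality in degrees $0$ and $1$.
\end{lem}
\begin{proof}
The lines in (Z2) are spanned by indicator vectors $1_S$ of subsets. So it is enough to show that $f(x+t1_S)$ has negative degree in $t$ for every $f\in F[n]$ and every $S\ne\emptyset$. (If the graph is disconnected, this forces the component of $f$ to vanish.)

We use induction on $n$. Let $\gamma$ be the largest of these degrees and suppose $\gamma\geq0$. Take $f$ and $S\ni1$ attaining it, and let $j=i_1$. By \eqref{eq:W},
\[
(\vac_j)_u*f_0=\sum f'_0*f''_u,\qquad \sum f'\otimes f''=f\otimes\vac_j+\mathcal O(1/u).
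\]
Put $u=x_1+1$, which kills the terms with $f''=\vac_j$, and replace $x$ by $x+t1_S$. The left side has degree $\gamma$. On the right the coefficients are $\mathcal O(1/t)$, the factors $\zeta$ and $f'_0$ are bounded, and $f''_u$ has degree at most $\gamma$. This is a contradiction.

Finally, $V_i[0]$ and $V_i[1]$ are one dimensional.
\end{proof}

We normalize $\vac_i=1$ and $\square_i=1/x$. Then \eqref{eq:W} gives, on $(F_i\otimes F_j)[1]$,
\begin{equation}\label{eq:R1}
\cR(s)=P\quad(i\neq j),\qquad\cR(s)=\frac{sP-2}{s-2}\quad(i=j).
\end{equation}
The next lemma says that the R-matrix generates $F$ from its degrees $0$ and $1$.

\begin{lem}\label{lem:rigid}
Let $\delta:F\to U$ be a linear map which vanishes in degrees $0$ and $1$. If the subspace $\ker(\delta\otimes1)\cap\ker(1\otimes\delta)$ of $F\otimes F$ is preserved by $R(s)$ for all $s$, then $\delta=0$.
\end{lem}
\begin{proof}
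Otherwise let $n\geq2$ be the lowest degree in which $\delta\neq0$, and let $L\neq0$ be the orthogonal complement of $\ker\delta$ in $F[n]$. In degree $n$, the orthogonal complement of the given subspace is $L\otimes F[0]+F[0]\otimes L$. It is preserved by $P$, and by $R$ because $R$ is symmetric.

Take $f\in L$, and a component of it in some $F_l$ which is non-zero when the first two magnons have colours $i,j$. Three applications of $\cR$ reverse the order of the factors in $\vac_i\otimes f\otimes\vac_j$, and all magnons stay together in one factor. So, for the chosen component, $(\vac_i)_u*f_w*(\vac_j)_v$ is a combination of products $g_v*g'_w*g''_u$ in which two of the factors have degree zero.

Put $p_1=(u-1,i)$ and $p_2=(v+1,j)$. Each of these products vanishes, because it contains $\zeta(p_1,(u,i))$ or $\zeta((v,j),p_2)$. The original product contains neither factor, and the arguments of $f$ are still independent variables. So it does not vanish, which is a contradiction.
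\end{proof}

\section{K-matrices with general boundary space}

\subsection{Necessary conditions}

\begin{prop}\label{prop:nec}
For every K-matrix, $\tau$ is a reflection of $Q$ and
\begin{equation}\label{eq:unit}
k_i(x)\,k_{\tau i}(-x)=1\qquad(i\in I).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:R1}, the determinant of $R(s)$ on $(F_i\otimes F_j)[1]$ is $\bigl(\frac{s+2}{s-2}\bigr)^{\delta_{ij}}$. With $\nu_i=\dim F_i[2]$, the determinant in degree two is
\begin{equation}\label{eq:det}
\Bigl(\frac{s+2}{s-2}\Bigr)^{\delta_{ij}\nu_i}\frac{a_{ij}(s+2)}{a_{ij}(s-4)}.
\end{equation}
It suffices to check this for generic masses. Stable envelopes are triangular, so the determinant is the product, over pairs of torus fixed points, of the ratio of the Euler classes of the two halves of the normal bundle. This ratio is $\zeta(S,S')/\zeta(S',S)$, where $S$ and $S'$ consist of the site and the Chern roots of each fixed point.

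At the site $(u,i)$, the fixed point of degree one has the root $(u+1,i)$. Those of degree two have one more root $(u+1-\xi,l)$, where $l\in I$ and $a_{il}(\xi)=0$. (The opposite stability condition gives the same determinant.) Since $a_{ji}(-x)=\pm a_{ij}(x-2)$, the pairs of degrees $(2,0)$, $(1,1)$ and $(0,2)$ contribute
\[
\Bigl(\frac{s+2}{s}\Bigr)^{\delta_{ij}\nu_i}\frac{a_{ij}(s+2)}{a_{ij}(s)},\qquad\frac{a_{ij}(s)}{a_{ij}(s-2)},\qquad\Bigl(\frac{s}{s-2}\Bigr)^{\delta_{ij}\nu_i}\frac{a_{ij}(s-2)}{a_{ij}(s-4)}.
\]
Their product is \eqref{eq:det}.

Now take determinants in \eqref{eq:braid} on $(F_i\otimes F_j\otimes M)[n]$, and compare the zeros and poles along the lines $u+v=\mathrm{const}$. They come only from $\cR(u+v)$, which acts on the colours $(i,\tau j)$ on the left and $(j,\tau i)$ on the right. For $n=1$ we get $\delta_{i,\tau j}=\delta_{j,\tau i}$, so $\tau^2=1$. Invertibility of $K$ gives $\nu_i=\nu_{\tau i}$. Then the case $n=2$ shows that $a_{i,\tau j}/a_{j,\tau i}$ has period $6$, so it equals $1$. Thus $\tau$ is a reflection.

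Finally take $j=\tau i$ and the residue of \eqref{eq:braid} in degree one at $u+v=2$. Write $u=1+x$ and $v=1-x$. The residue of $\cR(u+v)$ has rank one, and its image is spanned by $(\square\otimes\vac-\vac\otimes\square)\otimes\Omega$. Comparing the images of the two sides, we see that
\[
\cR(2x)\bigl(\square_i\otimes\vac_j-d_i(u)\,\vac_i\otimes\square_j\bigr)\quad\text{and}\quad\square_j\otimes\vac_i-d_j(v)\,\vac_j\otimes\square_i
\]
are proportional. For $j\neq i$ this says $d_i(u)d_j(v)=1$. For $j=i$ it says $(1+xd_i(u))\,d_i(v)=x+d_i(u)$. Both relations give \eqref{eq:unit}.
\end{proof}

\subsection{Construction of the K-matrices}

Fix a reflection $\tau$ and rational functions $k_i$ satisfying \eqref{eq:unit}. We can write
\begin{equation}\label{eq:b}
k_i(x)=-z_i\,\frac{b_i(x)}{b_{\tau i}(-x)},\qquad z_i=z_{\tau i}=\pm1,\qquad 0\ne b_i\in\C[1/x].
\end{equation}
This is clear if $\tau i\neq i$. If $\tau i=i$, take $z_i=-k_i(\infty)$ and $b_i=\prod(1-\xi/x)$ over the zeros $\xi$ of $k_i$. When all $k_i(\infty)$ are finite, we choose the $b_i$ with $b_i(\infty)\neq0$.

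The mirror image of a particle $p=(x,i)$ is $\bar p=(-x,\tau i)$. Since $\tau$ is a reflection, $\zeta(p,p')=\zeta(\bar p',\bar p)$. So the product $\tilde\zeta(A)$ of the factors $\zeta(p,\bar p')$ over the two-element subsets $\{p,p'\}\subset A$ is well defined. A function is \emph{mirror symmetric} if it is multiplied by $z_i$ when a magnon of colour $i$ is replaced by its mirror image.

For $f$ attached to $\mathbf q$ and a mirror symmetric $g$ attached to $\mathbf q'$, define
\begin{equation}\label{eq:star}
(f\star g)(S)=\sum z(A'')\,b(A)\,f(A)\,g(B)\;\tilde\zeta(A\cup\mathbf q)\;\zeta\bigl(A\cup\mathbf q,\,B\cup\bar B\cup\mathbf q'\cup\bar{\mathbf q}'\bigr).
\end{equation}
The sum is over $S=A'\sqcup A''\sqcup B$, with $A=A'\cup\overline{A''}$. The factors $z$ and $b$ are the products of $z_i$ and $b_i(x)$ over the magnons $(x,i)$ of their arguments.

One may picture $A\cup\mathbf q$ on the left, its mirror image on the right, and the other particles with their mirror images in the middle. Up to mirror symmetry, there is one factor $\zeta(p,p')$ whenever $p$ stands to the left of $p'\neq\bar p$.

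The function $f\star g$ is mirror symmetric, and it does not change if a site of $\mathbf q'$ is replaced by its mirror image. From $\tilde\zeta(A_1\cup A_2)=\tilde\zeta(A_1)\tilde\zeta(A_2)\zeta(A_1,\bar A_2)$ we get
\begin{equation}\label{eq:assoc}
(f*f')\star g=f\star(f'\star g).
\end{equation}

The vacua of the sites $(u,i)$ and $(-u,\tau i)$ act by multiplication with
\begin{equation}\label{eq:e}
e_u=\prod_y\Bigl(1+\frac1{u-y}\Bigr),\qquad e_{-u}=\prod_y\Bigl(1+\frac1{y-u}\Bigr),
\end{equation}
where $y$ runs over the positions of the elements of colour $i$ in $S\cup\bar S$. If $p_1=(u-1,i)$, then $e_{-u}=0$ and $e_u\neq0$.

At the single magnon $(x,i)$ with $x=u-1$, the functions $(\square_i)_u\star1$ and $(\square_{\tau i})_{-u}\star1$ take the values
\begin{gather*}
-b_i(x)\quad\text{and}\quad z_ib_{\tau i}(-x)\qquad(\tau i\neq i),\\
-\frac{2(x+1)b_i(x)+2z_ib_i(-x)}{2x+1}\quad\text{and}\quad\frac{2xz_ib_i(-x)}{2x+1}\qquad(\tau i=i).
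\end{gather*}
So, if $d_i$ is related to $k_i$ by \eqref{eq:amp}, then
\begin{equation}\label{eq:one}
(\square_i)_u\star1=d_i(u)\,(\square_{\tau i})_{-u}\star1\qquad\text{at the magnon }(u-1,i).
\end{equation}

We need two spaces of mirror symmetric functions without sites. Let $X_0$ be the list containing $x_a-x_b$ with multiplicity $n_{i_ai_b}$ and $x_a+x_b$ with multiplicity $n_{i_a,\tau i_b}$, for $a<b$. Let $X_1$ be $X_0$ together with each $x_a$ repeated $\max_i\deg_{1/x}b_i$ times.
\begin{itemize}
\item $\cM$ consists of the functions which lie in $\cP(X_1)$. Its graded parts are finite dimensional.
\item $\hM\supset\cM$ consists of the functions whose product with $\prod_{\ell\in X_0}\ell$ has poles only on hyperplanes $x_a=\mathrm{const}$.
\end{itemize}
Below, scalars are extended to rational functions of the spectral parameters.

\begin{lem}\label{lem:inj}
The map $f\otimes m\mapsto f_u\star m$ is injective on $V_i\otimes\hM$. The map $f\otimes g\otimes m\mapsto f_u\star(g_v\star m)$ is injective on $V_i\otimes V_j\otimes\hM$.
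\end{lem}
\begin{proof}
Fix $n$ colours for which the graph $Y_i$ is connected. Put $q=(u,i)$ and $p_a=(u+y_a,i_a)$. For a splitting $\{p_1,\dots,p_n\}=C\sqcup D$ with $D\neq\emptyset$, let $c_D\in\C[y]$ be the numerator of $\zeta(C\cup\{q\},D)$. It is a product of factors $y_a-y_b+\mathrm{const}$, one for each edge directed from $C\cup\{q\}$ to $D$, where $y_0=0$. Let $J$ be the ideal generated by all $c_D$.

We claim that $P(Y_i)\to\C[y]/J$ is bijective. Regard the constants, one for each edge and direction, as independent parameters. By (Z3), $P(Y_i)$ generates the quotient as a module over the ring of parameters. For generic parameters, each spanning tree directed away from $0$ gives a common zero of the $c_D$, and these zeros are distinct. By (Z1) the module therefore has rank $\dim P(Y_i)$. So it is free, and the claim holds for all values of the constants.

Now take a non-zero homogeneous element of the kernel of the first map. Let $n$ be the largest degree occurring in its first factor, and let $\sum f_\alpha\otimes m_\alpha$ be the corresponding part. Put the first $n$ magnons at $p_1,\dots,p_n$ as above, and multiply by the product of the forms $Y_i(y)$. In each term of \eqref{eq:star} the remaining denominators involve $u$ or the other magnons. So they are invertible in $\C[y]/J$ over the field of rational functions of those variables.

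A term with $A\neq\{p_1,\dots,p_n\}$ contains the factor $c_D$, where $D$ is the set of the $p_a\notin A$. It vanishes modulo $J$. What is left is the numerator of $\sum f_\alpha(y)\,m_\alpha$, multiplied by factors $b$ and $\zeta$ which are invertible for the same reason. By the claim, $\sum f_\alpha\otimes m_\alpha=0$. This is a contradiction.

The proof works for any non-zero rational $b_i$, and over the ground field $\C(v)$. Over this field $g_v\star m\in\hM$, and the factors coming from the site at $v$ can be absorbed into $b$. This gives the second statement.
\end{proof}

\begin{lem}\label{lem:big}
There are unique invertible operators $\cR(u-v):V_i\otimes V_j\to V_j\otimes V_i$ satisfying \eqref{eq:W}, and $K(u):V_i\otimes\cM\to V_{\tau i}\otimes\cM$ satisfying
\begin{equation}\label{eq:K}
K(u)(f\otimes m)=\sum f'\otimes m'\quad\Longrightarrow\quad f_u\star m=\sum f'_{-u}\star m'.
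\end{equation}
They are rational and solve the bYBE. The first extends the operator $\cR$ on $F\otimes F$, and $\cR(\infty)=P$. If all $b_i(\infty)\neq0$, then $K(\infty)=\kappa\otimes1$, where
\begin{equation}\label{eq:kappa}
(\kappa f)(\bar p_1,\dots,\bar p_n)=f(p_1,\dots,p_n)\prod_a\bigl(-k_{i_a}(\infty)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be $X_1$ together with the forms $x_a-u$ for $i_a=i$ and $x_a+u$ for $i_a=\tau i$. Let $H$ be the space of mirror symmetric functions lying in $\cP(X)$. It is the same for the sites $(u,i)$ and $(-u,\tau i)$.

In a term of $f_u\star m$, the product $f_u(A)m(B)$ is a combination of fractions with spanning denominators. The other factors use each remaining member of $X$ at most once as a denominator. Hence $f_u\star m\in H$.

We now bound the dimension of $H$. If a spanning sublist $Z$ has no common zero, then $1=\sum_{\ell\in Z}c_\ell\ell$. This expresses $1/\prod Z$ through fractions with shorter denominators, which are still spanning. So $\cP(X)$ is spanned by fractions whose denominators have a unique common zero. Its coordinates lie in $\{0,u,-u\}$, since otherwise the zero could be moved.

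The forms vanishing at such a point make up two lists. One is $Y_i$, for the magnons at $u$ and the mirror images of those at $-u$. The other is $X_1$, for the magnons at $0$. Averaging over permutations and mirror images, we see that $H$ is spanned by the sums \eqref{eq:star} with the factors $b,\zeta,\tilde\zeta$ omitted. Thus $\dim H[n]\leq\dim(V_i\otimes\cM)[n]$.

By Lemma \ref{lem:inj}, both $V_i\otimes\cM$ and $V_{\tau i}\otimes\cM$ are mapped bijectively onto $H$. This defines $K$.

Put the first $n$ magnons at $u+y_a$, keep the others fixed, and let $u\to\infty$. Away from the poles of the limiting functions we get
\begin{equation}\label{eq:lim}
f_u\star m\ \longrightarrow\ \delta_{n,\deg f}\;f(y_1,\dots,y_n)\,m(p_{n+1},\dots)\prod_{a\leq n}b_{i_a}(\infty).
\end{equation}
Indeed, in every other term one factor of each spanning denominator grows, while $b$ and $\zeta$ stay bounded. Applying this to both sides of \eqref{eq:K} gives \eqref{eq:kappa}.

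The same dimension count, without mirror images, applies to $f_u*g_v$. Here the list consists of the differences $x_a-x_b$ and the forms $x_a-u$ $(i_a=i)$ and $x_a-v$ $(i_a=j)$. The analogue of \eqref{eq:lim} for $u-v\to\infty$ shows that $f\otimes g\mapsto f_u*g_v$ is injective. This defines $\cR$ and gives $\cR(\infty)=P$.

Finally let $\Phi_{u,v}(f\otimes g\otimes m)=f_u\star(g_v\star m)$. By \eqref{eq:assoc} and \eqref{eq:K},
\[
\Phi_{u,v}=\Phi_{v,u}\,\cR(u-v)=\Phi_{u,-v}\,K_2(v).
\]
So $\Phi_{-u,-v}$ composed with either side of \eqref{eq:braid} equals $\Phi_{u,v}$. Since $\Phi_{-u,-v}$ is injective, the bYBE follows.
\end{proof}

The space $V$ is in general larger than $F$, so we still have to restrict this solution.

\begin{prop}\label{prop:ex}
There is a graded subspace $M\subset\cM$ containing $1$ such that $K(u)$ preserves $F\otimes M$. The restriction is a K-matrix with amplitudes $k_i$.
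\end{prop}
\begin{proof}
Assume first that all $b_i(\infty)\neq0$. Write $K(u)=\sum_{a\geq0}K^{(a)}u^{-a}$, with $K^{(0)}=\kappa\otimes1$. Putting $u=v+s$ in \eqref{eq:bYBE} and letting $v\to\infty$ gives
\begin{equation}\label{eq:kk}
R_{12}(s)\,\kappa_1\kappa_2=\kappa_1\kappa_2\,R_{21}(s).
\end{equation}
Hence the set of $\xi\in F\otimes F$ with $\kappa_1\kappa_2\xi\in F\otimes F$ is preserved by $R_{21}$. It is also preserved by $P$, and so by $R$. Lemma \ref{lem:rigid}, applied to $\kappa:F\to V/F$, gives $\kappa F=F$.

For $f\in F$, $\lambda\in V^*$ and $a\geq1$, call the operator $m\mapsto(\lambda\otimes1)K^{(a)}(f\otimes m)$ a generator of order $a$. Let $M^{(c)}$ be the span of the vectors obtained from $1$ by products of generators of total order at most $c$. We prove, by induction on $r=a+c$, that
\begin{equation}\label{eq:claim}
K^{(a)}\bigl(F\otimes M^{(c)}\bigr)\subset F\otimes\cM.
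\end{equation}
When this holds, the left side lies in $F\otimes M^{(a+c)}$. The case $a=0$ has been proved.

Let $a,a'\geq1$ and $m\in M^{(c')}$, with $a+a'+c'\leq r$. By induction, $K_2^{(a')}K_1^{(a)}$ maps $F\otimes F\otimes m$ into $F\otimes V\otimes\cM$. Consider the part of \eqref{eq:bYBE} which is homogeneous of degree $-a-a'$ in $(u,v)$. It expresses $[K_1^{(a)},K_2^{(a')}]$ through products of coefficients of $R$ and two coefficients of $K$ of total order less than $a+a'$. By induction, these products map $F\otimes F\otimes m$ into $F\otimes F\otimes\cM$. So $K_1^{(a)}K_2^{(a')}$ maps $F\otimes F\otimes m$ into $F\otimes V\otimes\cM$. This proves \eqref{eq:claim} in all cases except $K^{(r)}(F\otimes1)$.

For this last case, put $u=v+s$ and apply the coefficient of $v^{-r}$ in \eqref{eq:bYBE} to $\xi\otimes1$, where $\xi\in F\otimes F$. Modulo $F\otimes F\otimes\cM$, only the terms containing $K^{(r)}$ survive:
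\[
R_{12}(s)\,\Lambda(\xi\otimes1)\equiv\Lambda\bigl(R_{21}(s)\xi\otimes1\bigr),\qquad\Lambda=K^{(r)}_1\kappa_2+\kappa_1K^{(r)}_2.
\]
Let $\delta(f)$ be the class of $K^{(r)}(f\otimes1)$ in $(V/F)\otimes\cM$. It vanishes in degrees $0$ and $1$, where $V=F$. Moreover $\Lambda(\xi\otimes1)\equiv0$ exactly when $\xi$ is killed by $\delta\otimes1$ and $1\otimes\delta$. So Lemma \ref{lem:rigid} gives $\delta=0$. This proves \eqref{eq:claim}, and we take $M=\bigcup_cM^{(c)}$.

If some $b_i(\infty)$ vanishes, replace each $b_i$ by $b_i+\epsilon$. This does not change $\cM$. For small $\epsilon\neq0$ we obtain subspaces $M_\epsilon$ as above. Choose a sequence $\epsilon\to0$ along which $M_\epsilon[n]$ converges in a Grassmannian of $\cM[n]$ for every $n$, and let $M$ be the limit. By Lemma \ref{lem:inj}, the operators $K$ are continuous at $\epsilon=0$ for generic $u$. So $M$ has the required property.

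The amplitudes are found by evaluating \eqref{eq:K} for $\square_i\otimes1$ at the magnon $(u-1,i)$ and using \eqref{eq:one}.
\end{proof}

We denote the smallest such subspace $M$ by $M(\tau,k)$.

\subsection{Classification}

\begin{prop}\label{prop:psi}
Let $K$ be any K-matrix, with boundary space $M$, reflection $\tau$ and amplitudes $k_i$. Choose $b_i$ and $z_i$ as in \eqref{eq:b}. Then there is a degree preserving linear map $\Psi:M\to\hM$ with $\Psi(\Omega)=1$ such that the maps $\Theta_u(f\otimes m)=f_u\star\Psi(m)$ satisfy
\begin{equation}\label{eq:theta}
\Theta_u=\Theta_{-u}K(u).
\end{equation}
\end{prop}
\begin{proof}
Suppose that $\Psi$ is defined, and \eqref{eq:theta} holds, in degrees less than $n$, where $n\geq1$. For the moment put $\Psi=0$ on $M[n]$, and let
\[
E(u)=\Theta_u-\Theta_{-u}K(u)\qquad\text{on }(F\otimes M)[n].
\]
Let $\pi$ denote taking the coefficient of the vacuum in the first tensor factor. On $(F_i\otimes F_j\otimes M)[n]$ put $\Theta_{u,v}(f\otimes\xi)=f_u\star\Theta_v(\xi)$. Then
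\[
\Theta_{u,v}=\Theta_{v,u}\cR(u-v),\qquad\Theta_{u,v}-\Theta_{u,-v}K_2(v)=e_uE(v)\pi.
\]
We compose $\Theta_{-u,-v}$ with the two sides of \eqref{eq:braid} and use these relations at every step. The result is
\begin{multline}\label{eq:cocycle}
e_uE(v)\pi+e_{-v}E(u)\pi\cR(u+v)K_2(v)\\=e_vE(u)\pi\cR(u-v)+e_{-u}E(v)\pi\cR(u+v)K_2(u)\cR(u-v).
\end{multline}

Fix the colours of the $n$ magnons and take $i=i_1$. Put $u=x_1+1$, so that $e_{-u}=0$. Let $\varepsilon$ be the value of $E(u)$ after this substitution. It is a linear map from $(F_i\otimes M)[n]$ to rational functions of $x_1,\dots,x_n$.

\emph{We claim that $\varepsilon(f\otimes m)=0$ if $f$ has positive degree.} For $n=1$ this is \eqref{eq:one}. For $n\geq2$ take $j=i_2$ and $v=x_2+1$, so that $e_{-v}=0$, and apply \eqref{eq:cocycle} to $f\otimes\vac_j\otimes m$. Only one term is left:
\[
\varepsilon\bigl(T(x_1-x_2)f\otimes m\bigr)=0,\qquad T(s)f=\pi\cR(s)(f\otimes\vac_j).
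\]
The operator $T(s)$ preserves degrees, and it is invertible because $T(\infty)=1$. The claim follows.

Now let $v$ and $j$ be arbitrary again, and apply \eqref{eq:cocycle} to $\vac_i\otimes\xi$. By the claim,
\[
e_uE(v)\xi+e_{-v}\,\varepsilon(\vac_i\otimes\pi K(v)\xi)=e_v\,\varepsilon(\vac_i\otimes\pi\xi).
\]
For $m\in M[n]$ we therefore define
\begin{equation}\label{eq:psi}
\Psi(m)(p_1,\dots,p_n)=-\,\varepsilon(\vac_{i_1}\otimes m)/e_u\big|_{u=x_1+1}.
\end{equation}
The last identity becomes
\begin{equation}\label{eq:cob}
E(v)+e_v\Psi\pi-e_{-v}\Psi\pi K(v)=0,
\end{equation}
which is \eqref{eq:theta} in degree $n$. It remains to check that $\Psi(m)\in\hM$.

Equation \eqref{eq:cob} determines $\Psi$ on $M[n]$, as we see by taking $j=i_1$ and $v=x_1+1$. The values of $E(v)$ are symmetric and mirror symmetric, and $e_{\pm v}$ are unchanged by permutations and mirror images. Hence $\Psi(m)$ is symmetric and mirror symmetric.

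Apart from the poles allowed in $\hM$ and poles at $u=\mathrm{const}$, the values of $E(u)$ have only the simple poles which also occur in $e_u$. So by \eqref{eq:psi} and \eqref{eq:e}, a forbidden pole of $\Psi(m)$ can only lie on a hyperplane $x_1+2=\pm x_a$ with $a\neq1$. By mirror symmetry in $p_1$, this hyperplane must also have the form $-x_1+2=\pm x_a$. No hyperplane has both forms, so $\Psi(m)\in\hM$.
\end{proof}

\begin{thm}\label{thm:main}
For every quiver $Q$ with masses satisfying \eqref{eq:nonres}, the map $K\mapsto(\tau,(k_i))$ is a bijection between
\begin{itemize}
\item the equivalence classes of irreducible K-matrices, and
\item the pairs of a reflection $\tau$ of $Q$ and rational functions $(k_i)_{i\in I}$ with $k_i(x)k_{\tau i}(-x)=1$.
\end{itemize}
The K-matrix belonging to $(\tau,k)$ is given by \eqref{eq:K} on the boundary space $M(\tau,k)$.
\end{thm}
\begin{proof}
The map is well defined by Proposition \ref{prop:nec}. Let $K'$ be an irreducible K-matrix with data $(\tau,k)$ and boundary space $M'$. Let $\Psi:M'\to\hM$ be the map of Proposition \ref{prop:psi}, and let $K$ be the solution \eqref{eq:K}. If $\Psi(m)\in M(\tau,k)$, then \eqref{eq:K}, \eqref{eq:theta} and Lemma \ref{lem:inj} give
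\[
(1\otimes\Psi)K'(u)(f\otimes m)=K(u)(f\otimes\Psi(m))\qquad(f\in F).
\]
So $\Psi^{-1}(M(\tau,k))$ is invariant. It contains $\Omega$, hence it is all of $M'$. The kernel of $\Psi$ is invariant and does not contain $\Omega$, hence it is zero. The image is invariant and contains $1$, hence it is $M(\tau,k)$ by minimality. Thus $K'$ is equivalent to $K$ on $M(\tau,k)$.

Conversely, given $(\tau,k)$, divide $M(\tau,k)$ by the sum of all invariant subspaces which vanish in degree zero. The quotient carries an irreducible K-matrix with data $(\tau,k)$. By the first part it is equivalent to $M(\tau,k)$ itself.
\end{proof}

\subsection{The classical limit and the residual symmetry}

The \emph{residual symmetry algebra} $\mathfrak h$ of $K$ consists of those $X\in\mathfrak g$ for which $X\otimes1+1\otimes X'$ commutes with $K(u)$ for some $X'\in\mathrm{End}(M)$.

\begin{thm}\label{thm:sym}
An irreducible K-matrix is quasi-classical if and only if all $k_i(\infty)$ are finite. This is automatic for $\tau=1$. In the quasi-classical case $K(\infty)=\kappa\otimes1$, the map $\sigma=\mathrm{Ad}_\kappa$ is an involution of $\mathfrak g$, and $\mathfrak h=\mathfrak g^\sigma$.
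\end{thm}
\begin{proof}
The first statement follows from \eqref{eq:amp}, Lemma \ref{lem:big} and Theorem \ref{thm:main}. If $\tau i=i$, then \eqref{eq:unit} gives $k_i(\infty)=\pm1$.

By \eqref{eq:kappa} and \eqref{eq:unit} we have $\kappa^2=1$, and \eqref{eq:kk} gives $(\sigma\otimes\sigma)\mathbf r=\mathbf r$. Hence $(\sigma\otimes1)\mathbf r=(1\otimes\sigma)\mathbf r$, and $\sigma$ preserves $\mathfrak g$.

If $X\in\mathfrak h$, the limit $u\to\infty$ shows that $\sigma(X)=X$. Conversely, the coefficient of $1/v$ in \eqref{eq:bYBE}, for fixed $u$, is equivalent to
\[
\bigl[K_1(u),\ \mathbf r+(\sigma\otimes1)\mathbf r+K_2^{(1)}\kappa_2^{-1}\bigr]=0.
\]
Its matrix elements in the second factor show that $X+\sigma(X)\in\mathfrak h$ for every $X\in\mathfrak g$.
\end{proof}

In particular, every reflection $\tau\neq1$ also admits K-matrices which are not quasi-classical.

\section{K-matrices with one dimensional boundary space}

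By Theorem \ref{thm:main}, the K-matrix with data $(\tau,k)$ has a one dimensional boundary space exactly when
\begin{equation}\label{eq:scalar}
(F_i)_u\star1=(F_{\tau i})_{-u}\star1\qquad\text{for all }i.
\end{equation}
We solve this condition for the quiver with one vertex and one loop. Then $F$ is the Fock space and $R$ is the instanton R-matrix \cite{MO}. Let $t_1,t_2$ be the weights of the two loops of the doubled quiver, and let $t_3=-t_1-t_2=-2$. For two magnons at distance $s$,
\[
\zeta(s)=(s+t_1)(s+t_2)(s+t_3)/s^3.
\]
We assume $t_1/t_2\notin\mathbb Q$, which implies \eqref{eq:nonres}.

A \emph{wheel} is a triple of magnons at $x$, $x+t_\alpha$, $x+t_\alpha+t_\beta$ with $\alpha\neq\beta$. By (W1), $\psi(f)$ vanishes at every element of the Lie algebra of the torus which fixes a representation with $\mu\neq0$ (compare \cite{Zha}). Take the representations given by a path of length two, either along the two loops or through the framing. We see that the elements of $F$ vanish on wheels and at $(x_1,x_2)=(1,-1)$.

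The elements of $V[2]$ are the functions $\varphi/(x_1x_2(x_1-x_2)^2)$ with $\varphi$ in the span of $1$, $x_1+x_2$ and $(x_1-x_2)^2$. Since $\dim F[2]=2$, the space $F[2]$ has the basis
\[
\varphi_1=x_1+x_2,\qquad\varphi_2=(x_1-x_2)^2-4.
\]

\begin{thm}\label{thm:four}
The instanton R-matrix with $t_1/t_2\notin\mathbb Q$ has exactly four K-matrices with one dimensional boundary space. Their amplitudes are
\[
k(x)=1\qquad\text{and}\qquad k(x)=\frac{t_\alpha+2x}{t_\alpha-2x},\quad\alpha=1,2,3.
\]
\end{thm}
\begin{proof}
\emph{Step 1: no other amplitude is possible.} With $\beta_\pm=b(x)\pm zb(-x)$ we have
\[
\square_u\star1=\frac{(u+1)\beta_++x\beta_-}{x^2-u^2}.
\]
So \eqref{eq:scalar} in degree one says that $\beta_+$ and $x\beta_-$ are linearly dependent over $\C$. Hence $k=1$, or $k=(c+x)/(c-x)$ for some $c\in\C$.

In the second case take $b=1+c/x$ and $z=1$. Up to a common factor which is even in $u$, the image of $\varphi_j$ under $f\mapsto f_u\star1$ is the average $g_j$, over the signs of $x_1$ and $x_2$, of
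\[
\varphi_j(x_1-u,x_2-u)\,(x_1+x_2)^2\,\zeta(x_1+x_2)\prod_{a=1,2}\frac{(x_a+c)(x_a+u+1)}{x_a}.
\]
Put $A=u+1+c$, $B=c(u+1)$ and $\theta=t_1t_2$, so that $s^2\zeta(s)=s^2+\theta-4-2\theta/s$. Up to terms independent of $x_1$ and $x_2$,
\begin{align*}
g_1&=A(x_1^2-x_2^2)^2+(8A-4u)x_1^2x_2^2+\bigl(A(\theta-4)+4AB-4uB-2uA^2\bigr)(x_1^2+x_2^2),\\
g_2&=A^2(x_1^2-x_2^2)^2-2\theta x_1^2x_2^2+\bigl(A^2(\theta-8)-2\theta(A+B)\bigr)(x_1^2+x_2^2).
\end{align*}
Up to scale, $g_2-Ag_1$ is the only combination without the term $(x_1^2-x_2^2)^2$. By \eqref{eq:scalar}, the ratio of its coefficients of $x_1^2+x_2^2$ and $x_1^2x_2^2$ must be even in $u$. This ratio is
\[
-\frac{u^2}2+\frac{c^2+1}2+\frac\theta4-\frac1{8u}\prod_{\alpha=1}^3(2c-t_\alpha)+\mathcal O(u^{-2}).
\]
Hence $c=t_\alpha/2$ for some $\alpha$.

\emph{Step 2: vanishing conditions for the boundary states.} The rest of the proof is symmetric in $t_1,t_2,t_3$, so we only have to consider
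\[
\text{(i)}\ \ b=1,\ z=-1,\qquad\qquad\text{(ii)}\ \ b=1+t_3/(2x),\ z=1.
\]
Let $\cM'\subset\cM$ consist of the functions which vanish on wheels and, in case (ii), also at $(x_1,x_2)=(t_3/2,\,t_3/2+t_1)$.

If $f\in F$ and $m\in\cM'$, then every term of $f_u\star m$ satisfies the same conditions. Indeed, a wheel lies either entirely on the left, in the middle or on the right, and then $f$ or $m$ vanishes, or it is split, and then a factor $\zeta$ vanishes. At the special point of case (ii) we have $b(\bar p_1)=\zeta(p_1,p_2)=\zeta(p_2,\bar p_1)=0$. One of these factors occurs unless $p_1$ and $p_2$ are both in the middle, and then $m$ vanishes.

Conversely, suppose that the image of $\eta\in F\otimes\cM$ satisfies these conditions. Then $\eta\in F\otimes\cM'$. Otherwise, subtract the part in $F\otimes\cM'$ and rescale by a power of $u$. Then $\eta$ has a non-zero limit in $F\otimes\cM''$ as $u\to\infty$, where $\cM''$ is a graded complement of $\cM'$. By \eqref{eq:lim} this limit lies in $F\otimes\cM'$, which is impossible.

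It follows from \eqref{eq:K} that $M(\tau,k)\cap\cM'$ is invariant. Hence $M(\tau,k)\subset\cM'$.

\emph{Step 3: $\cM'[n]=0$ for $n>0$.} We use specialization to strings, as in \cite{FHHSY}. An element of $\cM'[n]$ has the form $\phi/\prod_{a<b}(x_a^2-x_b^2)^2$, multiplied by $\prod_ax_a$ in case (i). Here $\phi$ is a symmetric polynomial which is even in each variable.

Suppose $\phi\neq0$. Let $l\geq1$ be maximal such that $\phi$ stays non-zero after the substitution
\[
x_a=y+(a-1)t_1,\qquad a=1,\dots,l,
\]
and call the result $\phi_l$. The elements of $\cP(X_1)$ tend to zero as $y\to\infty$. Therefore
\begin{equation}\label{eq:deg}
\deg_y\phi_l<4l(n-l)+\begin{cases}l(l-2)&\text{in case (i),}\\ l(l-1)&\text{in case (ii).}\end{cases}
\end{equation}

Let $w$ be one of the $n-l$ free variables. By maximality, $\phi_l$ vanishes if $\pm w$ equals $x_1-t_1$ or $x_l+t_1$. By the wheel condition, it vanishes if $\pm w$ equals $x_a+t_2$ or $x_a+t_3$ with $2\leq a\leq l$. This gives $4l(n-l)$ distinct linear factors.

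There are also factors which depend on $y$ alone. Build the string by attaching one variable at a time to either end. Before a variable $w$ is attached, the polynomial is divisible by $w+x_a+t_2$ for every member $x_a$ of the current string except the first. These factors are coprime to the factors in $y$ obtained earlier. So attaching $w$ adds the corresponding factors in $y$, and the multiplicities add up.

Let $N_\rho$ be the number of pairs $1\leq a<a'\leq l$ with $a+a'=\rho$. For all these pairs, $x_a+x_{a'}+t_2$ is the same linear function of $y$. Building the string from its last member to its first produces the pairs with $a'\geq a+2$. Building it in the opposite direction produces the pairs with $a\geq2$. So this linear function divides $\phi_l$ at least $N_\rho$ times, except for the $\lfloor l/2\rfloor$ odd values $3\leq\rho\leq l+1$, for which we get $N_\rho-1$. In total there are at least $l(l-2)/2$ such factors.

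In case (ii) and for $\rho=2a+1$, start instead from the pair $x_a,x_{a+1}$. The additional vanishing condition gives the factor $x_a+x_{a+1}+t_2$. Extending the string first up to $x_l$ and then down to $x_1$ produces all other pairs with sum $\rho$. So in this case there are at least $l(l-1)/2$ factors.

All these zeros have $2y\in-t_2+\mathbb Zt_1$. Since $\phi$ is even, $\phi_l$ is invariant under $y\mapsto-y-(l-1)t_1$. This gives equally many zeros with $2y\in t_2+\mathbb Zt_1$, and they are new because $t_2/t_1\notin\mathbb Q$. The total number of factors contradicts \eqref{eq:deg}. Hence $M(\tau,k)=\C$.
\end{proof}

\begin{rem}
Written in the form \eqref{eq:bYBE}, the three solutions of \cite{LV} tend at infinity to the operator which changes the sign of every oscillator. So they have $k(\infty)=-1$, and they are the last three solutions of Theorem \ref{thm:four}. The solution with $k=1$ is the new one. It is the identity in degrees $0$ and $1$. In degree two, \eqref{eq:K} gives
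\[
K(u)\varphi_1=\frac{2+u}{2-u}\,\varphi_1,\qquad K(u)\varphi_2=\varphi_2.
\]
By \eqref{eq:kappa}, its classical limit differs from that of the other three by the factor $(-1)^n$ in degree $n$. It therefore fixes the odd oscillators and changes the sign of the even ones.
\end{rem}

\section{Conclusion}

For the R-matrix of any quiver, we have shown that the irreducible K-matrices which conserve magnons and have a pseudo-vacuum are labelled by a reflection of the quiver and by the one-magnon amplitudes. Unitarity is the only constraint on these amplitudes. The whole K-matrix and its boundary space are recovered from them by a signed shuffle product. For the instanton R-matrix this led to the complete list of such solutions without boundary degrees of freedom.

Two questions are not answered here. For a general quiver we have not determined which amplitudes give a finite dimensional boundary space; for dimension one the problem is to solve \eqref{eq:scalar}. We have also left aside solutions which do not conserve the number of magnons, such as the nilpotent example of \cite{Gom}. It would be interesting to see whether the argument of Proposition \ref{prop:psi} extends to trigonometric and elliptic weight functions.

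\end{document}
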